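\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathcal{M}}

\title{Equitable $(\Delta+1)$-Coloring Is in $\mathrm{NC}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex-coloring is \emph{equitable} if the sizes of its color classes differ by at most one. By the Hajnal--Szemer\'edi theorem \cite{HS70}, an $n$-vertex graph of maximum degree $\Delta$ has an equitable $k$-coloring for every $k\ge\Delta+1$. Kierstead, Kostochka, Mydlarz and Szemer\'edi \cite{KKMS10} showed how to find one sequentially in $O(kn^2)$ time. We give a deterministic $\mathrm{PRAM}$ algorithm that finds one in $\log^{O(1)}n$ time using $n^{O(1)}$ processors, where the exponents do not depend on $\Delta$ or $k$. To the best of our knowledge, no polylogarithmic-time algorithm for this problem was known, even with randomization. As a consequence, a $K_s$-factor of a graph with minimum degree at least $(1-1/s)n$ can be found in $\mathrm{NC}$, for every divisor $s$ of $n$. We also show that an equitable coloring can be restored in $O(\log^3n)$ parallel time after edges are inserted at one vertex.
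\end{abstract}

\section{Introduction}

\subsection{General Graphs}
Let $G=(V,E)$ be a simple $n$-vertex graph with maximum degree $\Delta$. An \emph{equitable $k$-coloring} of $G$ is a partition of $V$ into $k$ independent sets, each of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Hajnal and Szemer\'edi \cite{HS70}, confirming a conjecture of Erd\H{o}s, proved that such a coloring exists whenever $k\ge\Delta+1$. Their theorem is used in scheduling, in graph embedding, and in tail bounds for variables with limited dependence; see the survey \cite{KKX25}.

An ordinary $(\Delta+1)$-coloring has been known to be computable in $\mathrm{NC}$ for forty years \cite{Lub86}. For equitable colorings, even a polynomial-time algorithm appeared only decades after the theorem \cite{KK08,KKMS10}. The fastest published algorithm that we know of \cite{KKMS10} performs up to $n$ repairs one after another, and each repair is a recursion whose depth may be linear in $k$. Recent distributed algorithms \cite{NP26a,NP26b} gain speed by relaxing the palette size or the class sizes. We show that the exact problem is in $\mathrm{NC}$.

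\begin{theorem}[Equitable coloring]\label{thm:main}
There is a deterministic $\mathrm{PRAM}$ algorithm that, given an $n$-vertex graph $G$ and an integer $k\ge\Delta(G)+1$, computes an equitable $k$-coloring of $G$ in $\log^{O(1)}n$ time using $n^{O(1)}$ processors.
\end{theorem}

Both exponents are absolute constants. They are large, and the algorithm is not work-efficient. Table~\ref{tab} compares the result with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Algorithm & Class size $n/k$ & Running Time & \# Processors\\
\hline
\cite{DHK93} & $2$ & $O(\log^2n)$ & $n^{O(1)}$\\
\cite{KKMS10} & any & $O(kn^2)$ & $1$\\
Theorem~\ref{thm:main} & any & $\log^{O(1)}n$ & $n^{O(1)}$\\
\hline
\end{tabular}
\caption{Deterministic algorithms for equitable $k$-coloring, $k\ge\Delta+1$.}\label{tab}
\end{table}

\subsection{Clique Factors}
A \emph{$K_s$-factor} is a partition of the vertices into cliques of size $s$. A graph has minimum degree at least $(1-1/s)n$ exactly when its complement has maximum degree at most $n/s-1$. Hence Theorem~\ref{thm:main} has the following consequence.

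\begin{corollary}[Clique factors]
Given an $n$-vertex graph with minimum degree at least $(1-1/s)n$, where $s$ divides $n$ and is part of the input, a $K_s$-factor can be computed in $\mathrm{NC}$.
\end{corollary}

The case $s=2$ is due to Dahlhaus, Hajnal and Karpinski \cite{DHK93}. The case $s=3$ gives the triangle factors of Corr\'adi and Hajnal \cite{CH63}.

\subsection{Equitable-Coloring Update Problem}
In the \emph{update problem} we are given an equitable $k$-coloring, and new edges are inserted at one vertex so that the maximum degree stays below $k$. The task is to compute an equitable $k$-coloring of the new graph. We solve it in $O(\log^3n)$ time (Theorem~\ref{thm:update}). Our main algorithm ends with polylogarithmically many such updates.

\subsection{Technical Overview}
\paragraph{The Algorithm of Kierstead--Kostochka--Mydlarz--Szemer\'edi}
Let $n=ks$. The algorithm of \cite{KKMS10} inserts the edges of one vertex at a time, and obtains a coloring with one class of size $s-1$ and one of size $s+1$. It then finds the classes that can pass a vertex to the small class along a path of recolorings. If the large class is not among them, a count of \emph{solo neighbors} (neighbors that are unique in their class) yields an exchange that reduces the problem to the remaining classes. This may eliminate only a few classes.

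\paragraph{Our Algorithm}
We start from an arbitrary proper coloring. We record each unit of surplus in a class by a \emph{chip} and each unit of deficit by a \emph{hole}. A \emph{winning move} is a recoloring that brings a chip and a hole together. As in parallel edge-coloring \cite{KS87,EK26}, we perform many recolorings at once by choosing an independent set in a graph of conflicts between them. All our recolorings have constant size, so they can be enumerated. The difficulty is to ensure that there are many compatible winning moves. We arrange this in two steps.

First, we move holes to classes that many vertices could enter. A potential function shows that this process stops quickly. When it stops, a counting argument shows that holes can be brought to $\varepsilon k$ more classes than before, even if a few vertices and color choices are banned. After a constant number of such stages, holes can be brought to $(1-\delta)k$ classes.

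Second, we consider chips that cannot leave the remaining $\delta k$ classes. We show that around these classes the graph behaves like a union of cliques. It follows that two chips in one class yield a winning move, and that otherwise we can uncolor a vertex with many free colors. We keep exchanging uncolored vertices for ones with more free colors. A second potential function shows that this too stops quickly, and then many winning moves exist.

These steps remove a $1/\log^{O(1)}n$ fraction of the chips, as long as polylogarithmically many remain. The last chips are removed by the update algorithm. It combines the exchange of \cite{KKMS10} with a one-hole version of the first step, so that each level of the recursion eliminates a constant fraction of the classes.

\subsection{Related Work}
Our charging arguments build on the solo-neighbor counts of \cite{KK08,KKMS10}. DeBiasio \cite{DeB26} recently gave another short proof of the Hajnal--Szemer\'edi theorem. Bernshteyn and Conley \cite{BC21} used simultaneous local recoloring moves to prove a Borel version of it; their quantitative bounds are exponential in $k$. For the related problem of $(\Delta+1)$-edge-coloring, the algorithms of \cite{KS87,EK26} take time polynomial in $\Delta$ and $\log n$, and Chae et al.\ \cite{CGH26} recently placed that problem in $\mathrm{RNC}$.

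\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The update algorithm appears in Section~\ref{sec:update}, which does not depend on Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We use the $\mathrm{CRCW\ PRAM}$. ``In $\mathrm{NC}$'' means in deterministic polylogarithmic time with polynomially many processors.

We assume that $2\le k<n$, as the other cases are trivial. By adding a disjoint clique with fewer than $k$ vertices we may assume that $n=ks$ for an integer $s$. The clique receives distinct colors, so deleting it preserves equitability. We write $\lambda=\lceil\log_2n\rceil$, and assume that $n$ exceeds a suitable constant.

A \emph{partial coloring} is a map $\ph:V\to[k]\cup\{\bot\}$ such that $V_j=\ph^{-1}(j)$ is independent for every $j\in[k]$. It is \emph{total} if no vertex is mapped to $\bot$. We identify a color with its class; $\bot$ is not a class. For $B\subseteq[k]$, let $V(B)=\bigcup_{j\in B}V_j$. The numbers of neighbors of $v$ in $V_j$ and in $V(B)$ are $d_j(v)$ and $d_B(v)$.

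\begin{definition}[Free colors and solo neighbors]
A color $j\ne\ph(v)$ is \emph{free} at $v$ if $d_j(v)=0$. The set of these colors is $F(v)$, and $f(v)=|F(v)|$. A colored vertex $z$ is a \emph{solo neighbor} of $y$ if it is the only neighbor of $y$ in the class $\ph(z)$.
\end{definition}

For $P\subseteq[k]$, put $w_P(v)=\sum_{j\in P\setminus\{\ph(v)\}}|d_j(v)-1|$. Since $\deg(v)\le k-1$, we have $\sum_{j\ne\ph(v)}(d_j(v)-1)\le0$. The negative terms correspond to free colors and equal $-1$. Hence, for disjoint $B,P\subseteq[k]$ with $\ph(v)\notin B$,
\begin{equation}\label{eq:deg}
d_B(v)\le|B|+|F(v)\setminus B|,\qquad d_B(v)+w_P(v)\le|B|+2|F(v)\setminus B|.
\end{equation}
In particular, $w_P(v)\le2f(v)$.

\begin{lemma}[Maximal independent set \cite{Lub86}]\label{lem:mis}
A maximal independent set of a graph can be computed in $\mathrm{NC}$.
\end{lemma}

By the usual reduction, any partial coloring can be extended to a total one in $\mathrm{NC}$. Take a maximal conflict-free set of pairs $(v,c)$ with $v$ uncolored and $c\in F(v)$. It colors every vertex, because $\Delta<k$.

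\section{Equitable $(\Delta+1)$-Coloring}\label{sec:main}

The \emph{imbalance} of a total coloring is $u=\sum_j\max\{|V_j|-s,0\}$. In this section we show how to reduce it by a $1/\log^{O(1)}n$ fraction. Section~\ref{sec:moves} sets up parallel recoloring. Sections~\ref{sec:holes} and~\ref{sec:chips} analyse holes and chips, and Section~\ref{sec:alg} presents the algorithm.

\subsection{Parallel Recoloring}\label{sec:moves}

\begin{definition}[Configuration]
The \emph{items} are the vertices, $u$ \emph{chips} and $u$ \emph{holes}. A \emph{configuration} consists of a partial coloring and a position for every chip and hole. Chips lie in $[k]\cup\{\bot\}$ and holes lie in $[k]$. If class $j$ has $p_j$ chips and $h_j$ holes, we require $|V_j|=s+p_j-h_j$.
\end{definition}

It follows that the number of chips in $\bot$ equals the number of uncolored vertices. A total coloring of imbalance $u$ gives a configuration in the obvious way.

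\begin{definition}[Move]
A \emph{move} assigns positions (possibly the current ones) to a nonempty set of items, so that the result is a configuration. Its \emph{size} is the number of these items. It \emph{enters} class $j$ if it assigns $j$ to a vertex. It \emph{touches} $j$ if one of its items is in $j$ before or after the move. It is \emph{winning} if one of its chips and one of its holes end in the same class. Two moves are \emph{compatible} if they share no item and do not assign the same color to adjacent vertices.
\end{definition}

The union of pairwise compatible moves is a move. Indeed, the changes in $|V_j|-p_j+h_j$ add up to zero, and a monochromatic edge would be created either by one move or by an incompatible pair.

\begin{definition}[Obstruction]
An \emph{obstruction} $\Gamma$ consists of a set of \emph{frozen} items and a set of \emph{forbidden} pairs $(v,c)\in V\times[k]$. Its \emph{weight} is
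\[
\|\Gamma\|=\#\{\text{frozen items}\}+\#\{\text{forbidden pairs}\}/k.
\]
A pair $(v,c)$ is \emph{allowed} if it is not forbidden and $v$ is not frozen. We then also say that $c$ is allowed at $v$. A move \emph{avoids} $\Gamma$ if it has no frozen item and assigns only allowed colors to vertices.
\end{definition}

At most $k\|\Gamma\|$ pairs are not allowed. A composition of moves that avoid $\Gamma$ also avoids $\Gamma$. For a family $\M$ of moves, let $\Gamma(\M)$ freeze all their items, and forbid $(v,c)$ whenever one of them assigns $c$ to a neighbor of $v$.

\begin{lemma}[Packing moves]\label{lem:pack}
Let $\mathcal F$ be a family of moves of size $O(1)$ whose members can be recognized in $\mathrm{NC}$. In $\mathrm{NC}$ we can compute a pairwise compatible subfamily $\M$, called a \emph{packing} of $\mathcal F$, such that no member of $\mathcal F$ avoids $\Gamma(\M)$. Moreover, $\|\Gamma(\M)\|=O(|\M|)$.
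\end{lemma}
\begin{proof}
There are $n^{O(1)}$ moves of size $O(1)$. Apply Lemma~\ref{lem:mis} to the incompatibility graph on $\mathcal F$. A move that avoids $\Gamma(\M)$ is compatible with all of $\M$, so by maximality it is not in $\mathcal F$. Each item used by $\M$ contributes at most $2$ to the weight.
\end{proof}

\subsection{Moving the Holes}\label{sec:holes}

\begin{definition}[Slides and openings]
Let $v$ be a colored vertex, and let $c\in F(v)$ contain a hole. A \emph{slide} exchanges the positions of $v$ and this hole. A \emph{slide sequence} is a move given by a nonempty set of holes and a possibly empty sequence of slides of distinct vertices that use only these holes. It is an \emph{opening} of class $j$ if one of its holes is in $j$ at the end, and none of them is in $j$ at any earlier time.
\end{definition}

We use two facts repeatedly. An opening of $j$ does not enter $j$. Also, if a slide sequence touches $j$, then one of its prefixes is an opening of $j$.

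\begin{definition}[Open configuration]
A configuration is \emph{$(\alpha,L,g)$-open} if the following holds for every obstruction $\Gamma$ with $\|\Gamma\|\le g$. The set of classes that have an opening of size at most $L$ avoiding $\Gamma$ either has at least $\alpha k$ elements, or includes a class with an unfrozen chip.
\end{definition}

Suppose that configurations $\ph$ and $\ph'$ differ on $t$ items. Let $\Gamma(\ph,\ph')$ freeze these items, and forbid the old and new colors of each such vertex at all its neighbors. Its weight is at most $3t$, and $\ph$ and $\ph'$ have the same slide sequences avoiding it. This proves the following claim.

\begin{claim}[Small changes]\label{cl:change}
If $\ph$ is $(\alpha,L,g)$-open and $\ph'$ differs from $\ph$ on $t$ items, then $\ph'$ is $(\alpha,L,g-3t)$-open.
\end{claim}

The next lemma selects openings that rarely interfere with any other fixed move. It is used only in the analysis.

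\begin{lemma}[Spread openings]\label{lem:spread}
Fix a configuration, an obstruction $\Gamma$, integers $L,\rho\ge1$ and a real $\eta>0$. There are an obstruction $\Gamma^+\supseteq\Gamma$ of weight at most $\|\Gamma\|+2L/\eta$, a set $A$ of classes, and a list containing $\rho$ openings of each class of $A$, all of size at most $L$ and avoiding $\Gamma$, such that:
\begin{enumerate}
\item[(a)] Every class with an opening of size at most $L$ avoiding $\Gamma^+$ is in $A$.
\item[(b)] An item not frozen by $\Gamma^+$ belongs to fewer than $\eta k\rho$ listed openings. If $\Gamma^+$ allows $(v,c)$, then fewer than $\eta k\rho$ listed openings assign $c$ to a neighbor of $v$.
\item[(c)] At most $2L\eta(k\rho)^2$ unordered pairs of list entries are incompatible.
\item[(d)] If $(v,c)$ is forbidden by $\Gamma^+$ but not by $\Gamma$, then $c$ has an opening of size at most $L$ avoiding $\Gamma$.
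\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Gamma^+=\Gamma$ and an empty list. While some class with fewer than $\rho$ entries has an opening of size at most $L$ avoiding $\Gamma^+$, append this opening. Then freeze every item and forbid every pair that violates (b). There are at most $k\rho$ entries, so we freeze at most $L/\eta$ items and forbid at most $Lk/\eta$ pairs. At the end, let $A$ consist of the classes with $\rho$ entries, and discard the other entries. Properties (a) and (b) are immediate. Each entry is incompatible with at most $2L\eta k\rho$ earlier ones, which gives (c). In (d), the class $c$ is entered by some appended opening, and we take a prefix of it.
\end{proof}

For a total configuration, define
\[
N_j=\#\{v: j\in F(v)\}+kp_j .
\]
At most $k|V_j|$ vertices lie in $V_j$ or have a neighbor there. Hence
\begin{equation}\label{eq:N}
kh_j\le N_j\le2n^2.
\end{equation}
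Chips do not move in this subsection. A vertex entering $j$ lowers $N_j$ by at most $k$, and a vertex leaving $j$ raises it by at most $k$.

Fix a constant $0<\delta<1$, and put
\[
T=\lceil2/\delta\rceil,\qquad\theta=\frac{\delta}{4T},\qquad\varepsilon=\frac{\delta}{400T}.
\]
Given a constant $L$ and a number $g$, put $L'=T(L+2)$, $q=\lfloor g/\lambda^2\rfloor$ and $g'=g/\lambda^4$. Call class $j$ \emph{$\tau$-high} if $N_j\ge\tau$.

\medskip\noindent\textsc{Procedure Spread-Holes}$(\ph,L,g)$
\begin{description}
\item[Step 1.] For every power of two $1\le\tau\le4n^2$, compute a packing $\M_\tau$ of the openings of size at most $L'$ that open a $\tau$-high class and enter no $\tau$-high class.
\item[Step 2.] Take the largest $\tau$ with $|\M_\tau|\ge q$, and apply $q$ members of $\M_\tau$. From each of them, declare \emph{active} one hole that ends in a $\tau$-high class.
\item[Step 3.] A \emph{climb} is a sequence of at most two slides whose only hole is active, and which takes this hole from a class $i$ to a class $j$ with $N_j\ge21N_i$. Both values are measured before the climb. Compute a packing of the climbs. If it has at least $g'$ members, apply it and repeat this step. Otherwise stop.
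\end{description}

\begin{lemma}[Properties of Procedure \textsc{Spread-Holes}]\label{lem:stage}
Let $\ph$ be a total $(\alpha,L,g)$-open configuration, where $\lambda^5\le g\le u$. The procedure runs in $\mathrm{NC}$. Its output $\ph'$ is total and $(\min\{\alpha+\varepsilon,1-\delta\},L',g')$-open.
\end{lemma}
\begin{proof}
In this proof, hidden constants may depend on $\delta$ and $L$.

\emph{Termination.} If $\tau\le u/2$, then by \eqref{eq:N} at least $u/2$ holes lie in $\tau$-high classes. Each of them is an opening with no slides, so it belongs to a member of $\M_\tau$. Thus $|\M_\tau|\ge u/(2L')\ge q$. Hence Step 2 selects $\tau>u/4$.

Let $\Phi$ be the sum, over the active holes, of $\ln N_j$, where $j$ is the class of the hole. No high class is entered in Step 2, so after it $\Phi\ge q\ln\tau$. Consider a round of $t$ climbs. Measured with the old values $N_j$, it raises $\Phi$ by at least $3t$. Suppose that $e_j$ vertices enter class $j$ and that it ends with $a_j\ge1$ active holes. The new value of $N_j$ is at least $\max\{N_j-ke_j,\,ka_j\}$. So passing to the new values costs at most $\sum_ja_j\ln(1+e_j/a_j)\le\sum_je_j\le2t$.

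Therefore $\Phi$ grows by at least $t$. Since $\Phi=O(q\lambda)$, there are $O(q\lambda)$ climbs and $O(\lambda^3)$ rounds. Also, $\Phi\ge q\ln\tau$ and \eqref{eq:N} imply that $\Omega(q/\lambda)$ active holes end in classes with $N_j\ge\tau/2$.

\emph{Choosing a hole.} From now on we work in $\ph'$. Let $\|\Gamma\|\le g'$. Assume that a class with an opening of size at most $L'$ avoiding $\Gamma$ contains only chips frozen by $\Gamma$; otherwise there is nothing to prove. Let $\Gamma_1=\Gamma\cup\Gamma(\M)$, where $\M$ is the last packing of Step 3. Then $\|\Gamma_1\|=O(g')=o(q/\lambda)$.

Consider a class $j$ with a hole not frozen by $\Gamma_1$. All its chips are frozen. Call it \emph{spoiled} if $j$ is free and allowed by $\Gamma_1$ at fewer than $N_j/2$ vertices. In this case, $kp_j$ plus the number of non-allowed pairs $(v,j)$ exceeds $N_j/2\ge kh_j/2$. Summing, the spoiled classes contain at most $4\|\Gamma_1\|$ holes. Hence some active hole $o$, not frozen by $\Gamma_1$, lies in an unspoiled class $j_0$ with $N:=N_{j_0}\ge\tau/2>u/8$. Let $X$ be the set of vertices at which $j_0$ is free and allowed by $\Gamma_1$, and let $P$ be the set of classes that meet $X$. We have $|X|\ge N/2$.

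\emph{Near and far classes.} Let $\Gamma_2=\Gamma_1\cup\Gamma(\M_{2\tau})\cup\Gamma(\ph,\ph')$. Apply Lemma~\ref{lem:spread} to $\Gamma_2$ and $L$, with a sufficiently small constant $\eta$ and $\rho=\lceil1/\eta\rceil$. We obtain $\Gamma^+$, $A$ and a list, where $\gamma:=\|\Gamma^+\|=O(g/\lambda)$. As $\ph$ is $(\alpha,L,g)$-open, property (a) gives $|A|\ge\alpha k$.

Call a class \emph{near} if it is touched by
\begin{enumerate}
\item[(i)] a slide sequence of size at most $L'$ avoiding $\Gamma_2$, or
\item[(ii)] a sequence of at most two slides whose only hole is $o$, avoiding $\Gamma_1$.
\end{enumerate}
The other classes are \emph{far}; let $b$ be their number. All classes of $A\cup P$ are near, and every near class has an opening of size at most $L'$ avoiding $\Gamma$. Let $M$ be the set of near classes outside $A$. It suffices to derive a contradiction from $|M|<\varepsilon k$ and $b>\delta k$.

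By the maximality of $\M_{2\tau}$, a class of type (i) had $N_j<2\tau\le4N$ in $\ph$. By the maximality of $\M$, a class of type (ii) has $N_j<21N$ in $\ph'$. Since $O(g/\lambda)$ vertices were moved,
\begin{equation}\label{eq:M}
\sum_{j\in M}N_j\le21\varepsilon kN+O(kg/\lambda).
\end{equation}

\emph{Charging.} In the rest of the proof, ``allowed'' refers to $\Gamma^+$. For $z\in V(P)$, let $a(z)$ be the number of its allowed free colors in $A$. Call $z$ \emph{wide} if $a(z)\ge\theta k$. Consider an allowed pair $(y,W)$, where $y$ is in a far class and $W\in P$. Let $y$ give a charge of $1/T$ to each wide neighbor in $W$. To each other neighbor in $W$ it gives $1$ if this is a solo neighbor, and $1-1/T$ otherwise. We claim that it gives at least $1$ in total.

First, $y$ has a neighbor in $W$. Otherwise, sliding a vertex of $X\cap V_W$ to $j_0$ and then $y$ to $W$ would make $\ph(y)$ near. So the claim can fail only if the neighbors of $y$ in $W$ are wide vertices $z_1,\dots,z_t$ with $1\le t<T$.

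For each $i$, choose independently and uniformly a list entry $H_i$ that opens an allowed free color $j_i$ of $z_i$. There are at least $\theta k\rho$ choices. By (b), each of the following events has probability at most $\eta/\theta$: $H_i$ moves a specified vertex among $y,z_1,\dots,z_t$; $H_i$ assigns $W$ to a neighbor of $y$; $H_i$ assigns $j_{i'}$ to a neighbor of $z_{i'}$, for a specified $i'\ne i$. By (c), $H_i$ and $H_{i'}$ are equal or incompatible with probability at most $\eta/\theta+4L\eta/\theta^2$. For small $\eta$, some choice avoids all these $O(T^2)$ events. Perform $H_1,\dots,H_t$, slide each $z_i$ to $j_i$, and slide $y$ to $W$. This is valid, as the $z_i$ are pairwise nonadjacent. It makes $\ph(y)$ near, a contradiction. The claim follows.

Far classes contain only frozen holes. So the total charge is at least $|P|(bs-\gamma)-k\gamma$.

\emph{The charge received.} A wide vertex receives at most $k/T\le b/2$. Let $z\in V(P)$ be not wide. Let $\sigma(z)$ be the number of vertices that give it $1$, and let $e(z)$ be the number of its free colors that are in $M$ or are not allowed. By \eqref{eq:deg}, $z$ has at most $b+a(z)+e(z)$ neighbors in far classes. Since $a(z)<\theta k\le b/(4T)$, it receives at most
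\[
\begin{cases}
(1-1/T)b+a(z)+e(z)+\sigma(z)/T\ \le\ b-b/(4T)+e(z), & \text{if }\sigma(z)\le b/2,\\
b+a(z)+e(z), & \text{if }\sigma(z)>b/2.
\end{cases}
\]
If $z\in X$, then $\sigma(z)=0$, since otherwise two slides with the hole $o$ would touch a far class.

The values $a(z)$ in the second case sum to $O(k)$. To see this, fix $j\in A$ and a listed opening $H$ of $j$. Suppose that $j$ is free and allowed at $z$, and that $H$ does not move $z$. Let $y$ give $1$ to $z$. We cannot perform $H$, slide $z$ to $j$ and slide $y$ to $\ph(z)$, because $\ph(y)$ is far. So $H$ moves $y$ or assigns $\ph(z)$ to a neighbor of $y$. This happens for at most $2Lk$ pairs $(y,\ph(z))$, and each such pair determines $z$. Thus $j$ is counted for at most $L+4Lk/b=O(1)$ vertices $z$.

Classes of $P$ contain only frozen chips, so $|V(P)|\le|P|s+\gamma$. Also $\sum_ze(z)\le\sum_{j\in M}N_j+k\gamma$. Comparing the two bounds on the total charge and using \eqref{eq:M}, we get
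\[
\frac{\delta kN}{8T}\le|X|\cdot\frac b{4T}\le21\varepsilon kN+O(kg/\lambda).
\]
This is impossible, since $21\varepsilon<\delta/(16T)$ and $N>u/8\ge g/8$.
\end{proof}

Every configuration is $(0,1,u)$-open. Applying Lemma~\ref{lem:stage} $\lceil1/\varepsilon\rceil$ times gives the following.

\begin{corollary}[Opening almost all classes]\label{cor:open}
For every constant $0<\delta<1$ there are constants $L$ and $c$ such that any total configuration with $u\ge\lambda^{c+10}$ can be transformed in $\mathrm{NC}$ into a total $(1-\delta,L,u/\lambda^c)$-open configuration.
\end{corollary}

\subsection{Moving the Chips}\label{sec:chips}

Here $\delta$ is a sufficiently small absolute constant, $L$ is given by Corollary~\ref{cor:open}, and $k\ge k_0$ for a sufficiently large constant $k_0=k_0(\delta,L)$. In this subsection $O(\cdot)$ hides only constants independent of $\delta$ and $L$. The notation $O^*(\cdot)$ may hide constants that depend on them.

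We study the situation in which many classes can be opened, and yet no winning move is available.

\begin{definition}[Frame]
A \emph{frame} consists of a configuration $\ph_0$, obstructions $\Gamma_0\subseteq\Gamma$, a set $A$ of at least $(1-\delta)k$ classes, and an opening $H_j$ of each $j\in A$, of size at most $L$ and avoiding $\Gamma_0$, such that:
\begin{enumerate}
\item[(F1)] No winning move of size at most $L+30$ avoids $\Gamma_0$.
\item[(F2)] An item not frozen by $\Gamma$ belongs to fewer than $\delta k$ of the $H_j$. If $\Gamma$ allows $(v,c)$, then fewer than $\delta k$ of the $H_j$ assign $c$ to a neighbor of $v$.
\item[(F3)] $\gamma:=\|\Gamma\|+1\le u/\sqrt\lambda$.
\end{enumerate}
\end{definition}

Fix a frame. The words ``frozen'' and ``allowed'' refer to $\Gamma$. By (F3), $O^*(\gamma)=o(u)$.

A configuration is at \emph{distance} at most $t$ if it is obtained from $\ph_0$ by moves of total size at most $t$ avoiding $\Gamma$. Whenever we apply such a move, we delete from $A$ each $j$ for which $H_j$ is incompatible with it. The other $H_j$ remain openings. All statements below concern a configuration $\ph$ at distance at most $20$, and so $|A|\ge(1-41\delta)k$ by (F2). We say that \emph{we win} if we find in $\ph$ a winning move of size at most $L+10$ avoiding $\Gamma_0$. This contradicts (F1).

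A vertex is \emph{good} if it is not frozen and has at most $\delta k$ forbidden colors. It is \emph{clean} if it is good and at most $\delta k$ of its neighbors are not good. These notions do not depend on $\ph$, and all but $O^*(\gamma)$ vertices are clean. We write $v\to j$ for assigning the position $j$ to $v$.

\begin{definition}[Routes, sources and lifts]
A \emph{route} to $i\in[k]\cup\{\bot\}$ is a move of size at most $5$ that avoids $\Gamma$, has no holes, takes no vertex out of $i$, and has one chip, which ends in $i$. A route is \emph{direct} if it consists of a chip that is already in $i$, or of a chip and one vertex that go together to $i$ from a common position. A class with a direct route is \emph{direct}.

A \emph{source} is a clean vertex $y$ together with a route $D_y$ to $\ph(y)$. It is \emph{direct} if $D_y$ is direct. A \emph{lift} of a vertex $v$ is a move of size at most $8$ that assigns $\bot$ to $v$ and to a chip.
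\end{definition}

\begin{claim}[Basic properties]\label{cl:basic}
\begin{enumerate}
\item[(a)] A class with a route contains only frozen holes.
\item[(b)] No $H_j$ touches a direct class. Hence direct routes are compatible with every $H_j$, and the classes of $A$ contain only frozen chips.
\item[(c)] If a good vertex $v$ has a lift avoiding $\Gamma$, then $f(v)=O(\delta k)$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Otherwise we win with the route and the hole.

(b) If $H_j$ touches a class with an unfrozen chip, then a prefix of $H_j$ opens it and we win. Therefore $H_j$ does not move the vertex of a direct route. If $H_j$ touches the target of such a route, then a prefix opens the target without entering it. We win with this prefix and the route.

(c) By (F2), all but $O(\delta k)$ colors $j$ are in $A$, are allowed at $v$, are not touched by the lift, and have $H_j$ compatible with the lift. If such a color were free at $v$, we would win by the lift, $H_j$ and $v\to j$, with the chip following $v$.
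\end{proof}

For a source $y$, let $Z_y$ be the set of good solo neighbors $z$ of $y$ whose class $W$ has the following properties: $W\in A$; the pair $(y,W)$ is allowed; $D_y$ does not touch $W$; and $H_W$ is compatible with $D_y$ and does not move $y$.

The route $D_y$ followed by $y\to\bot$ is a lift of $y$. So by Claim~\ref{cl:basic}(c) and \eqref{eq:deg}, $y$ has a solo neighbor in all but $O(\delta k)$ classes. Since $y$ is clean, (F2) gives $|Z_y|\ge(1-O(\delta))k$. Note also that $H_W$ does not move the vertex $z\in Z_y\cap V_W$. Otherwise we would win by $D_y$, $H_W$ and $y\to W$.

\begin{definition}[Mates and covering]
Two good vertices are \emph{mates} if each is a solo neighbor of the other, and the color of each is allowed at the other. A vertex $v$ \emph{covers} a source $y$ if it is adjacent to $y$ and has more than $k/2$ mates in $Z_y$.
\end{definition}

Mates can exchange their colors. Distinct vertices of one class have disjoint sets of mates.

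Let $S$ be a set of colored sources. A \emph{pivot set} for $S$ is a set $P$ of $(1-O(\delta))k$ classes, none of which is touched by a route of $S$ or by more than $\delta k$ of the $H_j$. The last condition excludes at most $2L/\delta\le\delta k$ classes. Let $R\subseteq V(P)$ consist of the vertices $z\in Z_y\cap V(P)$ for $y\in S$, together with their good solo neighbors $v\in V(P)$ for which $(z,\ph(v))$ is allowed. These vertices have the respective lifts
\begin{equation}\label{eq:lifts}
D_y,\ \ y\to\ph(z),\ \ z\to\bot\qquad\text{and}\qquad D_y,\ \ y\to\ph(z),\ \ z\to\ph(v),\ \ v\to\bot.
\end{equation}
So $f(v)$ and $w_P(v)$ are $O(\delta k)$ for all $v\in R$. Every vertex of $V(P)$ that covers a source in $S$ belongs to $R$.

\begin{lemma}[Few uncovered pairs]\label{lem:cover}
Suppose that each vertex of $V(P)$ belongs to $Z_y$ for at most $\mu\le k$ sources $y\in S$. Let $U$ be the number of pairs $(y,W)\in S\times P$ such that no vertex of $V_W$ covers $y$. Then
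\[
U\le O(\mu/k)\sum_{v\in R}w_P(v)+O^*(\gamma).
\]
\end{lemma}
\begin{proof}
Fix $y\in S$ and let $Z=Z_y\cap V(P)$, so $|Z|\ge0.99k$. Let $z\in Z$ lie in class $W'$. Let $v$ be a mate of $z$ in a class of $P$ that $H_{W'}$ does not touch. Then:
\begin{enumerate}
\item[(i)] $v$ is adjacent to $y$;
\item[(ii)] $v$ is adjacent to every mate $z'\in Z\setminus\{v\}$ of $z$ whose class $H_{W'}$ does not touch.
\end{enumerate}
Indeed, perform $D_y$ and $H_{W'}$, and exchange the colors of $z$ and $v$. If (i) fails, we win by $y\to W'$. If (ii) fails, we win by $z'\to W'$ and $y\to\ph(z')$. In both cases the chip goes to $W'$.

A \emph{defect} of $y$ is a pair $(z,W)$ with $z\in Z$ and $W\in P\setminus\{\ph(z)\}$ such that $z$ has no mate in $W$. Suppose that $y$ has at most $k^2/400$ defects, and let $W\in P$ appear in at most $k/20$ of them. We show that some vertex of $V_W$ covers $y$.

We can choose $z\in Z$ that has a mate $v\in V_W$, appears in at most $k/20$ defects, and is such that $H_{\ph(z)}$ does not touch $W$. Consider the mates of $z$, other than $v$, in classes that meet $Z$ and are not touched by $H_{\ph(z)}$. There are at least $0.99k-k/20-2L-2\ge0.93k$ of them. By (i) they are adjacent to $y$, so they belong to $Z$. By (ii) they are adjacent to $v$. All but $k/20$ of them have a mate in $W$, and this mate must be $v$. So $v$ covers $y$.

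It follows that a source with $d$ defects contributes at most $400d/k$ to $U$. A pair $(z,W)$ is a defect of at most $\mu$ sources, so it remains to count distinct defects.

Those with $d_W(z)\ne1$ number at most $\sum_{z\in R}w_P(z)$. For the others, let $v$ be the solo neighbor of $z$ in $W$. There are $O^*(k\gamma)$ defects in which $v$ is not good or $(z,W)$ is not allowed. In the remaining ones, $v\in R$. Each $v$ accounts for at most $2w_P(v)$ defects with $d_{\ph(z)}(v)\ge2$. Finally, if $d_{\ph(z)}(v)=1$, then $(v,\ph(z))$ is not allowed, and this pair determines the defect. In total there are at most $3\sum_{v\in R}w_P(v)+O^*(k\gamma)$ distinct defects.
\end{proof}

Let $S_1$ be a set of direct sources, at most three of which are uncolored. Define $Y=Y(S_1)$ to consist of the vertices of $V(A)$ that cover a source in $S_1$, together with the sets $Z_x$ for the uncolored $x\in S_1$. Define $B^+=B^+(S_1)$ to consist of the direct classes and of the classes outside $A$ that are free and allowed at some vertex of $Y$. Then $B^+\cap A=\emptyset$, so $|B^+|=O(\delta k)$.

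\begin{lemma}[Free colors of covering vertices]\label{lem:free}
Every class of $B^+$ has a route, and
\[
\sum_{v\in Y}|F(v)\setminus B^+|=O^*(k\gamma).
\]
\end{lemma}
\begin{proof}
Let $i\in B^+$ be not direct, and let it be free and allowed at $v\in Y$. If $v$ covers $y\in S_1$, take a mate $z\in Z_y$ of $v$. Then $D_y$, $y\to\ph(z)$, $z\to\ph(v)$, $v\to i$ is a route. If $v\in Z_x$ for an uncolored $x\in S_1$, use $D_x$, $x\to\ph(v)$, $v\to i$.

For the second statement, it suffices to show that each $j\in A$ is free and allowed at $O^*(1)$ vertices $v\in Y$. If $v\in Z_x$, then $H_j$ touches $\ph(v)$, or else we win by $H_j$, $x\to\ph(v)$, $v\to j$. This accounts for at most $6L$ vertices. At most $L$ further vertices are moved by $H_j$.

Any other such $v$ covers some $y\in S_1$. It has at least $k/3$ mates $z\in Z_y$ in classes not touched by $H_j$. Each of these mates is adjacent to a vertex that $H_j$ moves into $\ph(v)$. Otherwise, by Claim~\ref{cl:basic}(b), we would win by $D_y$, $H_j$, $y\to\ph(z)$, $z\to\ph(v)$, $v\to j$. So some vertex that $H_j$ moves into $\ph(v)$ is adjacent to at least $k/(3L)$ mates of $v$. Sets of mates within one class are disjoint, so each moved vertex accounts for at most $3L$ vertices $v$.
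\end{proof}

We now derive the two facts that the algorithm needs. The first says that in a frame chips cannot gather in a typical class.

\begin{lemma}[Two chips in one class]\label{lem:two}
Let $\ph$ be at distance at most $12$. There is no class $j$ with $p\ge\max\{2,u/(8k)\}$ unfrozen chips in which the holes and the unclean vertices together number at most $p/4$.
\end{lemma}
\begin{proof}
We start with an observation that holds up to distance $20$. Take a class with two unfrozen chips, and regard its clean vertices as sources whose routes consist of a chip alone. Their sets $Z_y$ are disjoint. Indeed, if $z\in Z_y\cap Z_{y'}$ lies in class $W$, we win by $H_W$, $y\to W$, $y'\to W$, $z\to\bot$, sending one chip to $W$ and the other to $\bot$. Hence Lemma~\ref{lem:cover} applies with $\mu=1$. Moreover, a vertex has fewer than $k$ mates, so it covers at most one of these sources.

Suppose that $j$ exists. Let $S$ be the set of its clean vertices, so $|S|\ge s+3p/4$. Let $Y=Y(S)$ and $B^+=B^+(S)$, and choose a pivot set $P\subseteq A$. By Claim~\ref{cl:basic}(b), $|V(P)|\le|P|s+\gamma$. Put
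\[
Y_P=Y\cap V(P),\qquad\nu=|V(P)\setminus Y|,\qquad\Lambda=\sum_{v\in Y_P}w_P(v).
\]
At most $|Y_P|$ pairs are covered, so $U\ge pk/2+\nu-\gamma$. By Lemma~\ref{lem:cover}, $U\le O(\Lambda/k)+O(\delta)\nu+O^*(\gamma)$. Since $\delta$ is small and $pk\ge u/8$, we get
\begin{equation}\label{eq:Lambda}
pk+\nu=O(\Lambda/k).
\end{equation}
In particular, $O^*(\gamma)=o(\Lambda/k)$.

For $i\in B^+$, let $e_i$ be the number of non-allowed pairs $(v,i)$ plus $k$ times the number of holes and unclean vertices in $i$. By Claim~\ref{cl:basic}(a), $\sum_ie_i=O^*(k\gamma)$. Sum the second inequality of \eqref{eq:deg} over $v\in Y_P$ and apply Lemma~\ref{lem:free}. This gives
\[
\sum_{i\in B^+}\sum_{v\in Y_P}(1-d_i(v))\ge\Lambda-O^*(k\gamma).
\]
So some $i\in B^+$ satisfies
\begin{equation}\label{eq:xi}
\xi:=\sum_{v\in Y_P}(1-d_i(v))-e_i\ \ge\ \frac{\Lambda}{2|B^+|},\qquad\text{and hence}\qquad\Lambda/k=O(\delta\xi).
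\end{equation}
By \eqref{eq:Lambda}, $\xi\ge10k$. Thus $i$ is free and allowed at $10k$ or more vertices of $Y_P$, which we call \emph{candidates}. Each of them has a neighbor in $j$, so $i\ne j$.

Next we move two chips to $i$. Choose a candidate $v_1$, covering $y_1\in S$. Choose a mate $z_1\in Z_{y_1}$ of $v_1$ whose class contains at most half of the candidates. Choose a candidate $v_2\ne v_1$ outside the class $\ph(z_1)$ that is adjacent to neither $v_1$ nor $y_1$. If $\ph(v_2)=\ph(v_1)$, we also require that $z_1$ is adjacent to at most $k/4$ mates of $v_2$; this excludes at most four candidates. The vertex $v_2$ covers some $y_2\ne y_1$. Choose a mate $z_2\in Z_{y_2}$ of $v_2$ outside the classes $\ph(z_1)$ and $\ph(v_1)$, and nonadjacent to $z_1$ if $\ph(v_2)=\ph(v_1)$. Apply
\[
y_a\to\ph(z_a),\qquad z_a\to\ph(v_a),\qquad v_a\to i\qquad(a=1,2),
\]
and take two chips from $j$ to $i$. This is a move of size $8$ avoiding $\Gamma$.

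In the new configuration, let $S'$ be the set of clean vertices of class $i$. The same $P$ is a pivot set for $S'$. Let $U'$ be the number of uncovered pairs. The values $w_P(v)$ of the unmoved vertices changed by $O(k)$ in total. So the observation, Lemma~\ref{lem:cover} and \eqref{eq:Lambda} give
\[
U'\le O(1/k)\bigl(\Lambda+O(k)+O(\delta k)(\nu+6)\bigr)+O^*(\gamma)=O(\Lambda/k).
\]
On the other hand, $|P||S'|\ge|P|s-e_i$. Each vertex covers at most one source, and only an adjacent one. In terms of the old configuration, the number of covered pairs is therefore at most
\[
\sum_{v\in Y_P}d_i(v)+\nu+O(k)=|V(P)|-\xi-e_i+O(k).
\]
Hence $U'\ge\xi-\gamma-O(k)$, and so $\xi=O(\Lambda/k)$. For small $\delta$ this contradicts \eqref{eq:xi}.
\end{proof}

The second fact turns many direct classes into a single vertex with many free colors.

\begin{lemma}[Lifting a vertex with many free colors]\label{lem:lift}
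Suppose that the unfrozen items in $\bot$ are $t\le3$ clean vertices and $t$ chips. Let $b$ be the number of direct classes. Then some clean colored vertex $z$ has more than $0.9b$ allowed free colors and is adjacent to none of these $t$ vertices. Moreover, $z$ has a lift that avoids $\Gamma$, uncolors no other vertex, and colors at most one uncolored vertex.
\end{lemma}
\begin{proof}
Let $B$ be the set of direct classes, and fix a direct route to each. Let $S_1$ consist of the clean vertices of $V(B)$ and the $t$ uncolored vertices. Put $Y=Y(S_1)$, $B^+=B^+(S_1)$ and $b^+=|B^+|$. For each class of $B^+\setminus B$, fix a route as in Lemma~\ref{lem:free}. Let $S$ be the set of clean vertices of $V(B^+)$, with these routes.

The routes touch $O(\delta k)$ classes in total. So there is a pivot set $P\subseteq A$ for $S$ in which every class meets $Z_x$ for each uncolored $x\in S_1$. Then no vertex of $V(P)\setminus Y$ is adjacent to such an $x$. If a clean vertex of $R\setminus Y$ has more than $0.9b$ allowed free colors, we are done by \eqref{eq:lifts}. Suppose that none has.

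Let $c(v)$ be the number of sources in $S$ covered by $v$. For $v\in R\cap Y$, \eqref{eq:deg} gives
\[
c(v)+w_P(v)\le b^++2|F(v)\setminus B^+|.
\]
A vertex $v\in R\setminus Y$ covers no source in $V(B)$. So \eqref{eq:deg} gives
\[
c(v)+w_P(v)/20\le d_{B^+\setminus B}(v)+f(v)/10\le b^+-b+1.1f(v).
\]
Here $1.1f(v)\le b$, apart from the contribution of forbidden colors and unclean vertices, which is $O^*(k\gamma)$ in total. Together with Lemma~\ref{lem:free}, this yields
\[
\sum_{v\in R}c(v)+\frac1{20}\sum_{v\in R}w_P(v)\le b^+|V(P)|+O^*(k\gamma).
\]
Each $z\in R$ has at most $b^++f(z)=O(\delta k)$ neighbors in $S$. So Lemma~\ref{lem:cover} applies with $\mu=O(\delta k)$, and gives $U\le\frac1{20}\sum_{v\in R}w_P(v)+O^*(\gamma)$. Since $|V(P)|\le|P|s+\gamma$, we conclude that
\[
|P||S|\le\sum_{v\in R}c(v)+U\le|P|b^+s+O^*(k\gamma).
\]
But all unfrozen chips, except at most three, lie in $B$, and all holes in $B^+$ are frozen. Thus $|S|\ge b^+s+u-O^*(\gamma)$. It follows that $u=O^*(\gamma)$, which contradicts (F3).
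\end{proof}

\subsection{The Equitable-Coloring Algorithm}\label{sec:alg}

Fix $\delta$ and $k_0$ as in Section~\ref{sec:chips}. If $k<k_0$, replace $\delta$ by $1/(2k_0)$. Let $L$ and $c$ be the constants of Corollary~\ref{cor:open} for the value of $\delta$ in use. The next procedure receives a total coloring of imbalance $u\ge\lambda^{c+10}$. Put $g=u/\lambda^c$ and $q=\lfloor g/\lambda^2\rfloor$.

The procedure maintains a set $Q$ of $q$ uncolored vertices. A \emph{promotion} is a move of size at most $20$ with the following properties. Its items include exactly two vertices $x,x'\in Q$, and $f(x),f(x')\ge u/12$. Its items also include two distinct designated vertices $z,z'$, which end uncolored and satisfy
\[
f'(z),\,f'(z')\ge u/15,\qquad f'(z)f'(z')\ge1.2\,f(x)f(x').
\]
Here $f'$ counts free colors after this move alone. When we apply a promotion, $z$ and $z'$ replace $x$ and $x'$ in $Q$.

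\medskip\noindent\textsc{Procedure Reduce-Imbalance}$(G,\ph)$
\begin{description}
\item[Step 1.] Place the chips and holes. Make the configuration $(1-\delta,L,g)$-open using Corollary~\ref{cor:open}.
\item[Step 2.] Compute a packing $\mathcal W$ of the winning moves of size at most $L+30$. If $|\mathcal W|\ge q$, go to Step 5.
\item[Step 3.] Compute a packing of the lifts of vertices with more than $u/5$ free colors. Apply $q$ of them, and let $Q$ be the set of the $q$ lifted vertices.
\item[Step 4.] Compute a packing of the promotions. If it has at least $q/\lambda^3$ members, apply it and repeat this step. Otherwise, compute a new packing $\mathcal W$ of the winning moves of size at most $L+30$.
\item[Step 5.] Apply $\mathcal W$, and extend the coloring to a total one.
\end{description}

\begin{theorem}[Properties of Procedure \textsc{Reduce-Imbalance}]\label{thm:reduce}
The procedure is well-defined and runs in $\mathrm{NC}$. It returns a total coloring of imbalance at most $(1-\lambda^{-c-6})u$.
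\end{theorem}
\begin{proof}
In Step 5, let each newly colored vertex take one chip from $\bot$ along. The final imbalance is then $\sum_j\max\{p_j-h_j,0\}\le u-|\mathcal W|$. So for the bound it suffices to show that $|\mathcal W|\ge q/\lambda^3$.

Suppose first that $k<k_0$. Then $(1-\delta)k>k-1$. So for every obstruction of weight at most $g/2$, some class with an unfrozen chip has an opening of size at most $L$ that avoids it. By Lemma~\ref{lem:pack}, $|\mathcal W|=\Omega(g)$ in Step 2, and thus $|\mathcal W|\ge q$. From now on $k\ge k_0$.

\emph{Step 3 finds $q$ lifts.} Suppose that both $\mathcal W$ and the packing $\M$ of Step 3 have fewer than $q$ members. Let $\Gamma_0=\Gamma(\mathcal W)\cup\Gamma(\M)$. Apply Lemma~\ref{lem:spread} to $\Gamma_0$ with $\rho=1$ and $\eta=\delta$, and let $\Gamma$ be the resulting obstruction. Its weight is $O^*(q)$. Property (F1) holds by Lemma~\ref{lem:pack}, and openness then gives $|A|\ge(1-\delta)k$. So we have a frame.

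If at least $u/4$ classes contain unfrozen chips, then Lemma~\ref{lem:lift} gives a lift that avoids $\Gamma(\M)$, of a vertex with more than $u/5$ free colors. This contradicts Lemma~\ref{lem:pack}.

Otherwise, fewer than $u/4$ unfrozen chips are the only unfrozen chip in their class. Fewer than $u/8$ lie in classes with fewer than $u/(8k)$ unfrozen chips. By Claim~\ref{cl:basic}(a), only $O^*(\gamma)$ lie in classes with too many holes and unclean vertices for Lemma~\ref{lem:two}. Some unfrozen chip is of none of these kinds, and its class contradicts Lemma~\ref{lem:two}.

Thus Step 3 succeeds. In particular, $k>u/5$.

\emph{Step 4 stops quickly.} Let $\Psi=\sum_{x\in Q}\ln f(x)$. Recoloring one vertex removes at most one free color from any other vertex. Since $q\lambda=o(u)$, initially $\Psi\ge q\ln(u/6)$. For the same reason, all vertices of $Q$ have at least $u/16$ free colors as long as $O(q\lambda)$ promotions have been applied. During this time, a round of $t\le q$ promotions raises $\Psi$ by at least $t\ln1.2-O(qt/u)\ge t/10$. As $\Psi\le q\lambda$, induction on the rounds shows that at most $10q\lambda$ promotions are ever applied. So there are $O(\lambda^4)$ rounds.

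At the end, $\Psi\ge q\ln(u/6)$ implies that $\Omega(q/\lambda)$ vertices of $Q$ have at least $u/12$ free colors. By Claim~\ref{cl:change}, the final configuration is $(1-\delta,L,g/2)$-open.

\emph{Step 4 finds many winning moves.} Let $\M$ be the last packing of promotions, and suppose that $|\mathcal W|<q/\lambda^3$. As before, construct a frame from $\Gamma_0=\Gamma(\mathcal W)\cup\Gamma(\M)$. Only $O^*(q/\lambda^3)$ vertices are not good. Since $q\ge\lambda^7$, there are distinct good vertices $x,x'\in Q$ with
\[
u/12\le r:=f(x)\le f(x')\le1.01r.
\]
Choose two unfrozen chips in $\bot$. Enlarge $\Gamma$ by freezing all items in $\bot$ other than $x$, $x'$ and these two chips. We still have a frame, now with $\gamma=O^*(q\lambda)$. Fewer than $\delta k$ vertices are not good, so $x$ and $x'$ are clean.

Each of $x,x'$ has at least $0.99r$ allowed free colors. Indeed, $\Gamma_0$ forbids only $O^*(q)$ colors at any vertex. By Lemma~\ref{lem:spread}(d), any other forbidden free color would have an opening avoiding $\Gamma_0$. Moving the vertex and a chip there would contradict (F1).

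Apply Lemma~\ref{lem:lift}, where $b\ge0.99r$, and perform the lift. The lifted vertex $z$ now has at least $0.88r$ allowed free colors. Some $x^*\in\{x,x'\}$ is still uncolored and has at least $0.98r$ of them. The vertices $z$ and $x^*$ are clean and nonadjacent. There are two cases.
\begin{enumerate}
\item[(1)] They share at least $0.1r$ allowed free colors. These classes are direct, so all but $O^*(\gamma)$ of them contain no hole and no unclean vertex. Move $z$, $x^*$ and two chips to such a class. The configuration is at distance at most $12$, and $2\ge u/(8k)$. This contradicts Lemma~\ref{lem:two}.
\item[(2)] Otherwise there are at least $1.76r$ direct classes. Apply Lemma~\ref{lem:lift} again and perform the lift. The newly lifted vertex has at least $1.57r$ free colors. One of $z,x^*$ is still uncolored and has at least $0.87r\ge u/15$ of them. Since $1.57\cdot0.87>1.2\cdot1.01$, the two lifts, with $x$ and $x'$ counted as items, form a promotion. It avoids $\Gamma(\M)$, which contradicts Lemma~\ref{lem:pack}.
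\end{enumerate}
Hence $|\mathcal W|\ge q/\lambda^3$.
\end{proof}

The full algorithm is as follows.

\medskip\noindent\textsc{Procedure Equitable-Coloring}$(G,k)$
\begin{description}
\item[Step 1.] Compute a total proper $k$-coloring.
\item[Step 2.] While the imbalance $u$ is at least $\lambda^{c+10}$, apply Procedure \textsc{Reduce-Imbalance}.
\item[Step 3.] From each class of size greater than $s$, remove vertices until its size is $s$. Delete all edges at the $u$ removed vertices, and use these vertices to fill the other classes to size $s$.
\item[Step 4.] For each removed vertex in turn, restore its missing edges and apply the update algorithm of Theorem~\ref{thm:update}.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduce}, Step 2 has $O(\lambda^{c+7})$ iterations. Step 3 produces an equitable coloring of a spanning subgraph of $G$. Step 4 performs fewer than $\lambda^{c+10}$ updates, and ends with an equitable coloring of $G$. Every iteration and every update is in $\mathrm{NC}$. Only two fixed values of $\delta$ are used, so all exponents are absolute constants.
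\end{proof}

\section{The Equitable-Coloring Update Algorithm}\label{sec:update}

A total coloring is \emph{nearly equitable} if one class has size $s-1$, one has size $s+1$, and the others have size $s$. We repair such colorings by a recursion on the following problem.

\begin{definition}[Instance]
An \emph{instance of rank $m$} consists of a graph $H$, a proper $m$-coloring of it, and a nonempty set $X$ of vertices called \emph{exits}. One class, the \emph{large} one, has size $s+1$, and the others have size $s$. Exits have degree at most $m$, and the other vertices have degree at most $m-1$. A \emph{solution} is an exit $x$ together with an equitable $m$-coloring of $H-x$.
\end{definition}

A nearly equitable $m$-coloring of a graph with maximum degree below $m$ gives an instance of rank $m-1$. Delete the small class, and let the exits be the remaining vertices with no neighbor in it. There is an exit, because $(s-1)(m-1)<(m-1)s+1$. Given a solution, we put $x$ in the small class.

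Form a digraph on the classes, with an arc $(i,j)$ if $j$ is free at some vertex of $V_i$. \emph{Shifting} along a simple path moves one such vertex across each arc. This keeps the coloring proper, and transfers one unit of size from the first class to the last. A class is \emph{accessible} if it has a path, possibly of length zero, to a class containing an exit. A set $C$ of classes is \emph{closed} if no arc leaves it. In that case each vertex of $V(C)$ has a neighbor in every class outside $C$. So if $C$ is closed and contains no exit, then $H[V(C)]$ has maximum degree below $|C|$.

The next lemma is the inductive step of \cite{KKMS10} (see also \cite[Section~2]{KKX25}), adapted to instances. We include its proof.

\begin{lemma}[Eliminating the accessible classes]\label{lem:kkms}
An instance of rank $m$ with $a$ accessible classes can be solved, or reduced to one instance of rank at most $m-a$, in $O(\log^2n)$ time using $n^{O(1)}$ processors.
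\end{lemma}
\begin{proof}
If the large class is accessible, shift along a path and remove an exit. Otherwise, let $A$ be the set of accessible classes and let $I$ be the set of the other $r=m-a$ classes. Then $I$ is closed, it contains no exit, and $|V(I)|=rs+1$.

Add a root to the digraph, with an arc from each class that contains an exit. Say that a node $D$ \emph{dominates} $W\in A\setminus\{D\}$ if every path from $W$ to the root meets $D$. Choose $D$, possibly the root, whose set $\mathcal T$ of dominated classes is nonempty and smallest. Let $t=|\mathcal T|$. No $W\in\mathcal T$ dominates a class, since all classes that it dominates lie in $\mathcal T\setminus\{W\}$.

Every $z\in V(\mathcal T)$ satisfies $d_I(z)\le r+t$. If $D$ is the root, this holds because $r+t=m$. Otherwise $z$ is not an exit, and it has a neighbor in each of the $a-t-1$ classes of $A\setminus(\mathcal T\cup\{D\})$.

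\emph{Case 1: some $z\in V(\mathcal T)$ is a solo neighbor of some $y\in V(I)$, and $z$ is an exit or has a free color in $A$.} Let $W=\ph(z)$. If $z$ is an exit, remove it. Otherwise move it to its free color in $A$, shift from there along a path that avoids $W$, and remove an exit. Then move $y$ to $W$. All classes of $A$ now have size $s$. The coloring of $V(I)\setminus\{y\}$ is equitable or nearly equitable. So we are done, or we obtain an instance of rank $r-1$.

\emph{Case 2: otherwise.} Now a vertex $z\in V(\mathcal T)$ that is a solo neighbor of a vertex of $V(I)$ has neighbors in the other $a-1$ accessible classes, and $d_I(z)\le r$. Fix $W\in\mathcal T$. Let each $y\in V(I)$ give $1$ to its solo neighbor in $W$ if it has one, and $1/2$ to each neighbor in $W$ otherwise. The total is at least $rs+1$, and each vertex receives at most $\max\{r,(r+t)/2\}$. Hence $t>r$.

Let $B\subseteq I$ be the set of classes reachable from the large class, and let $b=|B|<t$. We claim that some $z\in V(\mathcal T)$ is a solo neighbor of two nonadjacent vertices $y,y'\in V(B)$. As $B$ is closed, each $y\in V(B)$ has at least $t-b+1+d_B(y)$ solo neighbors in $V(\mathcal T)$. Let it give $1/(d_B(y)+1)$ to each of them. Since $d_B(y)+1\le b$, it gives at least $t/b$. If the claim fails, then the vertices giving to any one $z$ form a clique, so $z$ receives at most $1$. Then $(bs+1)t/b\le ts$, a contradiction.

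Shift from the large class to $\ph(y)$. This colors $V(I)\setminus\{y\}$ equitably. Shift from $W=\ph(z)$ to a class with an exit, and remove that exit. This takes a vertex $z^*\ne z$ out of $W$ and adds none. The set $W^*=(V_W\setminus\{z,z^*\})\cup\{y\}$ is independent and has size $s-1$.

Let $H'$ be induced by $(V(I)\setminus\{y\})\cup\{z\}$. The vertex $z$ has at most $r-1$ neighbors in $H'$, so we can give it a color in $I$. Let $X'$ be the set of vertices of $H'$ with no neighbor in $W^*$; then $y'\in X'$. No vertex of $H'$ is in $X$, and each has neighbors in all $a-1$ original classes of $A\setminus\{W\}$. A vertex outside $X'$ has a further neighbor in $W^*$. So $(H',X')$ is an instance of rank $r$. Its solution supplies the last vertex of $W^*$.

All these steps consist of reachability computations and searches over triples of vertices.
\end{proof}

When there are few accessible classes, we use a one-hole version of the climbs of Section~\ref{sec:holes}.

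\begin{lemma}[Leaving a small set of classes]\label{lem:push}
Let $m>100$. Let $C$ be a set of at most $m/10$ classes that contains all exits and does not include the large class. In $O(\log^2n)$ time using $n^{O(1)}$ processors, we can find an exit $x$, a vertex $y\notin V(C)$, and an equitable coloring of $(V(C)\setminus\{x\})\cup\{y\}$ with the colors of $C$.
\end{lemma}
\begin{proof}
We move one hole. It starts in an imaginary class that only exits may enter; sliding an exit there deletes it from $H$. Let $X_t$ be the set of vertices that can slide to the class of the hole after $t$ rounds, so $X_0=X$. In each round we either finish, or keep the hole in $C$ and achieve $|X_{t+1}|\ge2|X_t|$.

Let $P$ be the set of classes that meet $X_t$. Call a real class \emph{near} if it contains the hole, or if the hole can be brought to it by at most two slides that do not enter it. If $P\not\subseteq C$, one slide finishes. If $P\subseteq C$ and some near class is outside $C$, two slides finish.

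Otherwise there are $b\ge0.9m$ \emph{far} (not near) classes, each of size at least $s$. Each vertex in a far class has a neighbor in every $W\in P$, and has no solo neighbor in $X_t$. For each $W\in P$, let it give $1$ to its solo neighbor in $W$ if it has one, and $1/2$ to each neighbor in $W$ otherwise. The total is at least $|P|bs=b|V(P)|$.

A vertex of $X_t$ receives at most $m/2$. Any other vertex of $V(P)$ receives at most $b$ plus its number of near free colors, plus $1$ if it is an exit. The class of the hole is not free at such a vertex. Since $|X|\le|X_t|$, the number of pairs $(z,j)$ such that $j$ is a near class without the hole and is free at $z$ is at least
\[
(b-m/2)|X_t|-|X|\ge(0.4m-1)|X_t|.
\]
There are at most $m/10$ near classes, so one such class $j$ is free at $3|X_t|$ or more vertices. Bring the hole to $j$. No vertex enters $j$ and at most one is deleted, so $|X_{t+1}|\ge2|X_t|$. Thus there are $O(\log n)$ rounds, and each takes $O(\log n)$ time.
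\end{proof}

\begin{lemma}[Reducing the rank]\label{lem:rank}
An instance of rank $m$ can be solved, or reduced to one instance of rank at most $0.99m$, in $O(\log^2n)$ time using $n^{O(1)}$ processors.
\end{lemma}
\begin{proof}
If the large class is accessible, or if there are at least $m/100$ accessible classes, apply Lemma~\ref{lem:kkms}. Otherwise $m>100$. Let $B$ be the set of classes reachable from the large class. It contains no accessible class.

If $m-|B|\le m/10$, apply Lemma~\ref{lem:push} to the complement of $B$. Shifting from the large class to the original class of $y$ then solves the instance.

Otherwise, list the strong components of the digraph so that all arcs between them go forward, the accessible components come first, and the components of $B$ come last. Let $C$ be the union of the longest prefix with at most $m/10$ classes. Let $K$ be the next component, and let $I$ be the complement of $C$. Then $C$ contains all exits, and $C\cup K$ is disjoint from $B$. Both $I$ and $I\setminus K$ are closed and contain no exit.

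Apply Lemma~\ref{lem:push} to $C$. If $y$ was in the large class, we are done. Otherwise, $V(I)\setminus\{y\}$ is nearly equitably colored. If $|C|\ge m/20$, this gives an instance of rank at most $0.95m$. If not, then $|K|>m/20$, and there are two cases.
\begin{enumerate}
\item[(1)] If $y\notin V(K)$, keep the classes of $K$, which all have size $s$. Continue with $I\setminus K$.
\item[(2)] If $y\in V(K)$, form the instance on $I$, whose exits are the vertices that can enter the former class of $y$. Each other class of $K$ has a simple path to this class, and no arc of the path depends on $y$. So at least $|K|-1$ classes are accessible, and we apply Lemma~\ref{lem:kkms}.
\end{enumerate}
In both cases the new rank is at most $m-|K|<0.95m$.
\end{proof}

\begin{theorem}[Updating an equitable coloring]\label{thm:update}
Let $G$ have maximum degree less than $k$, and let $G'$ be obtained from $G$ by deleting some edges at a vertex $v$. Given an equitable $k$-coloring of $G'$, an equitable $k$-coloring of $G$ can be computed in $O(\log^3n)$ time using $n^{O(1)}$ processors.
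\end{theorem}
\begin{proof}
If $k$ does not divide $n$, place the vertices of the padding clique in the smaller classes. If the coloring is proper for $G$, return it. Otherwise move $v$ to a class in which it has no neighbor. The result is nearly equitable, and gives an instance of rank $k-1$. This instance is solved by $O(\log k)$ successive applications of Lemma~\ref{lem:rank}.
\end{proof}

\end{document}
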